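# A SHORT PROOF OF EXPLICIT BURN-IN BOUNDS FOR GIBBS SAMPLERS FOR THE ONE-WAY RANDOM EFFECTS MODEL

Claude

*Autonomous unpublished manuscript*

We revisit the explicit total variation bounds that G. L. Jones and J. P. Hobert [*Ann. Statist.* **32** (2004) 784–817] obtained for the Gibbs and block Gibbs samplers in a Bayesian one-way random effects model. The two samplers differ in a single univariate normal draw, and one short argument gives drift and minorization for both, with balanced or unbalanced data. For the block Gibbs sampler the constants are at least as good as the original ones. For the Gibbs sampler the original restrictions on the prior and on the imbalance of the design disappear, and the original constants can also be recovered. In Jones and Hobert's example for that sampler, the sufficient burn-in falls from $4.8\times10^{19}$ iterations to $3\times10^7$.

**1. Introduction.** We study the Gibbs and block Gibbs samplers for the normal one-way random effects model with proper conjugate priors. Hobert and Geyer (1998) gave conditions under which they converge geometrically. Jones and Hobert (2004), hereafter JH, made the convergence quantitative. If $P$ is the transition kernel and $\pi$ is the posterior, their main result is a computable, geometrically decreasing upper bound on $\|P^n(x_0,\cdot)-\pi\|$. Any $n$ that brings this bound below a given tolerance is a *sufficient burn-in*. Our purpose is to give a simpler proof of this result.

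JH obtain their bounds by inserting drift and minorization conditions into a general theorem of Rosenthal (1995), and the difficulty lies in establishing those conditions. For the block Gibbs sampler they work with the joint covariance matrix of the location parameters and prove separate drift conditions for balanced and unbalanced data. For the Gibbs sampler they start afresh with a four-term drift function and a minorization that involves every random effect. That analysis needs the prior shape $a_1$ to exceed $3/2$ and the largest group to be less than five times the size of the smallest.

Later work has extended the block Gibbs analysis to improper priors [Tan and Hobert (2009)] and, by means of matrix inequalities, to general linear mixed models [Johnson and Jones (2010), Román and Hobert (2012, 2015) and Abrahamsen and Hobert (2017)]. Such results do not transfer automatically to the unblocked sampler, because geometric ergodicity can be lost when a block is split [Mak and Hobert (2026)]. Johnson and Jones (2015) treat random scans. For the fixed-scan Gibbs sampler we know of no argument simpler than those of Hobert and Geyer and of JH.

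Our proof rests on two observations. First, if the precisions are updated first, the two samplers differ only in the draw of the overall mean $\mu$, and that draw obeys the same variance bound in both. One moment calculation therefore serves both samplers and all designs. Second, in the Gibbs sampler $\mu$ satisfies a drift inequality of its own. When the random effects are far from $\mu$, their precision tends to be small, so they get little weight in the next draw of $\mu$. The Cauchy–Schwarz inequality shows that these two effects cancel.

Several ingredients are borrowed. The sums of squares in the drift function and the gamma envelopes in the minorization are those of JH. The use of Jensen's inequality on the shrinkage weight $u$ below comes from Hobert and Geyer (1998). Rosenthal (1996) minorized a variance draw and then a mean draw in a model with known error variance, and our minorization follows his construction. A term quadratic in $\mu$ appears, among several others, in Johnson and Jones's random-scan drift function [see Johnson and Flegal (2013), Section 3.2]. What we believe to be new is the common treatment of the two samplers, Lemma 4.2, and the resulting bound for the Gibbs sampler under every proper prior.

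Section 2 puts the samplers in a common form, and Section 3 states Rosenthal's theorem, which we use just as JH do. The whole proof is in Section 4. Section 5 checks that none of JH's constants has been lost. An example is worked in Section 6, and we close with some comments in Section 7.

**2. The model and the Gibbs samplers.** For $i=1,\dots,K$ and $j=1,\dots,m_i$, let
$$Y_{ij}\mid\theta,\mu,\lambda\sim \mathrm N(\theta_i,\lambda_2^{-1}),\qquad \theta_i\mid\mu,\lambda\sim\mathrm N(\mu,\lambda_1^{-1}),$$
independently at each level. The priors $\mu\sim\mathrm N(m_0,s_0^{-1})$, $\lambda_1\sim\mathrm{Gamma}(a_1,b_1)$ and $\lambda_2\sim\mathrm{Gamma}(a_2,b_2)$ are independent and proper, and the second gamma parameter is a rate. (JH write $\lambda_\theta$ and $\lambda_e$ for $\lambda_1$ and $\lambda_2$.) Put $M=\sum_i m_i$ and $m'=\min_i m_i$. We assume throughout that
$$K+2a_1>3\qquad\text{and}\qquad M+2a_2>K+3. \tag{1}$$
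JH assume $K\ge3$ and $m'\ge2$, which imply (1) for every prior.

Let $\bar y_i$ be the $i$th group mean, $\bar y=K^{-1}\sum_i\bar y_i$, $\bar\theta=K^{-1}\sum_i\theta_i$ and $\mathrm{SSE}=\sum_{i,j}(y_{ij}-\bar y_i)^2$. With $\xi=(\theta,\mu)$, define
$$v_1(\xi)=\sum_i(\theta_i-\mu)^2,\qquad v_2(\xi)=\sum_i m_i(\theta_i-\bar y_i)^2,$$
$$\alpha_1=\frac K2+a_1,\qquad \alpha_2=\frac M2+a_2,\qquad \beta_1=b_1,\qquad \beta_2=b_2+\frac{\mathrm{SSE}}2,\qquad \delta_j=\frac1{2\alpha_j-2}.$$
We also need the following functions of $\lambda$:
$$\sigma_i^2=\frac1{\lambda_1+m_i\lambda_2},\qquad w_i=m_i\lambda_2\sigma_i^2,\qquad u=\frac{K\lambda_1}{s_0+K\lambda_1},$$
$$t_i=\lambda_1w_i=m_i\lambda_2(1-w_i),\qquad t=\sum_i t_i.$$

Either sampler moves from $(\lambda',\xi')$ to $(\lambda,\xi)$ in three steps.

1. Draw $\lambda_j\sim\mathrm{Gamma}(\alpha_j,\beta_j+v_j(\xi')/2)$ independently for $j=1,2$.
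2. Draw $\mu\sim\mathrm N(\nu,\tau^2)$, where
$$\begin{aligned}
&\text{block Gibbs:}&\nu&=\frac{s_0m_0+\sum_it_i\bar y_i}{s_0+t},&\tau^2&=\frac1{s_0+t};\\
&\text{Gibbs:}&\nu&=(1-u)m_0+u\bar\theta',&\tau^2&=\frac1{s_0+K\lambda_1}.
\end{aligned}$$
3. Set $\theta_i=(1-w_i)\mu+w_i\bar y_i+\sigma_iZ_i$, where the $Z_i$ are independent standard normal variables.

For the Gibbs sampler these are the full conditionals. The block Gibbs sampler draws $\xi$ from its posterior given $\lambda$, and Steps 2 and 3 are the usual factorization of that draw. Indeed, with $\theta$ integrated out, the group means are independent $\mathrm N(\mu,t_i^{-1})$ variables. JH scan the Gibbs sampler in the rotated order $\mu,\theta,\lambda$, and Theorem 4.1 covers that order too.

Since $t\le K\lambda_1$, both samplers satisfy
$$\tau^2\le\frac1{s_0+t}\qquad\text{and}\qquad E(\lambda_j^{-1}\mid\xi')=\delta_j\,[2\beta_j+v_j(\xi')]. \tag{2}$$

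**3. Markov chain background.** Write $\|\cdot\|$ for total variation distance, that is, the largest difference between the probabilities assigned to a set. Our samplers leave $\pi$ invariant and have strictly positive transition densities. They are therefore irreducible, aperiodic and positive Harris recurrent [Tierney (1994)].

THEOREM 3.1 [Rosenthal (1995), Theorem 12]. *Let $P$ be an irreducible, aperiodic, positive Harris recurrent kernel with invariant distribution $\pi$. Suppose that a function $W\ge0$ satisfies the drift condition*
$$E[W(X_1)\mid X_0=x]\le\gamma W(x)+b\qquad\text{for all }x, \tag{3}$$
*where $0<\gamma<1$ and $b<\infty$. Suppose also that, for some $d>2b/(1-\gamma)$, some $\varepsilon>0$ and some probability measure $Q$, the minorization condition*
$$P(x,\cdot)\ge\varepsilon Q(\cdot)\qquad\text{whenever }W(x)\le d \tag{4}$$
*holds. Put $\rho=(1+2b+\gamma d)/(1+d)$ and $U=1+2(\gamma d+b)$. Then, for $0<r<1$, $n\ge1$ and every $x_0$, we have $\|P^n(x_0,\cdot)-\pi\|\le B_n(W(x_0))$, where*
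$$B_n(v)=(1-\varepsilon)^{rn}+\big(U^r\rho^{1-r}\big)^n\Big(1+\frac b{1-\gamma}+v\Big). \tag{5}$$

Because $\rho<1$, the bound decreases geometrically when $r$ is small. Because $B_n$ is affine, a random start is handled by taking $v=E\,W(X_0)$.

**4. Drift and minorization for both samplers.** Given $\phi_1,\phi_2>0$, put
$$\kappa_1=\phi_1,\qquad \kappa_2=\phi_1\sum_im_i^{-1}+(K+1)\phi_2,$$
$$\psi_i=\max\{\phi_1,m_i\phi_2\},\qquad \Psi=\sum_i\psi_i,\qquad R(x)=\sum_i\psi_i(x-\bar y_i)^2 .$$
Let $I$ be the convex hull of $\{m_0,\bar y_1,\dots,\bar y_K\}$. If the data are balanced, take $I$ to be the smaller interval between $m_0$ and $\bar y$. The choice of sampler enters only through the three constants in Table 1.

TABLE 1. *Constants for the two samplers*

| Sampler | $\eta$ | $A$ | $\ell$ |
|---|---|---|---|
| Block Gibbs | $0$ | $\max_{x\in I}R(x)$ | $0$ |
| Gibbs | $K\alpha_1/(K\alpha_1+s_0b_1)$ | $R(m_0)+2\alpha_1\Psi/s_0$ | $\sqrt{d/(Km'\phi_2)}$ |

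Choose $\phi_1$, $\phi_2$ and $\gamma$ so that
$$\eta<\gamma<1\qquad\text{and}\qquad\kappa_j\delta_j\le\gamma\phi_j\quad(j=1,2). \tag{6}$$
By (1), $\delta_1<1$ and $(K+1)\delta_2<1$, so this is possible whenever $\phi_1/\phi_2$ is small. The drift function is
$$W(\xi)=\phi_1v_1(\xi)+\phi_2v_2(\xi)+cR(\mu),\qquad c=\frac\eta{\gamma-\eta}.$$

4.1. *Drift.* The first lemma averages over Steps 2 and 3, and the second over Step 1.

LEMMA 4.1. *For either sampler,*
$$E[W(\xi)\mid\lambda,\xi']\le\frac{\kappa_1}{\lambda_1}+\frac{\kappa_2}{\lambda_2}+(1+c)R(\nu)+\frac{c\Psi}{s_0}. \tag{7}$$

PROOF. All expectations are conditional on $(\lambda,\xi')$. Step 3 gives
$$\theta_i-\mu=w_i(\bar y_i-\mu)+\sigma_iZ_i,\qquad\theta_i-\bar y_i=(1-w_i)(\mu-\bar y_i)+\sigma_iZ_i. \tag{8}$$
Put $p_i=\phi_1w_i+m_i\phi_2(1-w_i)$. Since $w_i^2\le w_i$ and $(1-w_i)^2\le1-w_i$,
$$E(\phi_1v_1+\phi_2v_2)\le\sum_i(\phi_1+m_i\phi_2)\sigma_i^2+\tau^2\sum_ip_i+\sum_ip_i(\nu-\bar y_i)^2 .$$
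The first term is at most $(\kappa_2-\phi_2)/\lambda_2$, because $\sigma_i^2\le1/(m_i\lambda_2)$. The second is at most $\phi_1/\lambda_1+\phi_2/\lambda_2$, because $p_i=t_i(\phi_1/\lambda_1+\phi_2/\lambda_2)$ and $\tau^2\le1/t$. The third is at most $R(\nu)$, because $p_i\le\psi_i$. Finally, $E\,R(\mu)=R(\nu)+\Psi\tau^2\le R(\nu)+\Psi/s_0$. $\square$

LEMMA 4.2. *For either sampler, $E[R(\nu)\mid\xi']\le\eta R(\mu')+A$.*

PROOF. For the block Gibbs sampler $\nu\in I$, which gives the claim. (With balanced data the $t_i$ are equal, so $\nu$ lies between $m_0$ and $\bar y$.)

For the Gibbs sampler, convexity gives $R(\nu)\le R(m_0)+uR(\bar\theta')$. Let $\bar u=E(u\mid\xi')$, $z=\bar\theta'-\mu'$ and $q=2\alpha_1/s_0$. Now $u$ is concave in $\lambda_1$ and $v_1(\xi')\ge Kz^2$, so Jensen's inequality yields
$$\frac1{\bar u}\ge1+\frac{s_0\,[b_1+v_1(\xi')/2]}{K\alpha_1}\ge\frac1\eta+\frac{z^2}q. \tag{9}$$
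By the Cauchy–Schwarz inequality, $(x+z)^2\le(\eta x^2+q)(1/\eta+z^2/q)$ for every real $x$. Taking $x=\mu'-\bar y_i$, we get
$$\bar u\,(\bar\theta'-\bar y_i)^2\le\eta(\mu'-\bar y_i)^2+q .$$
Multiplying by $\psi_i$ and summing gives $\bar uR(\bar\theta')\le\eta R(\mu')+q\Psi$. $\square$

PROPOSITION 4.1. *Under* (6), *either sampler satisfies* (3) *with*
$$b=2\kappa_1\delta_1\beta_1+2\kappa_2\delta_2\beta_2+(1+c)A+\frac{c\Psi}{s_0}. \tag{10}$$

PROOF. Average (7) over $\lambda$, using (2) and Lemma 4.2, to obtain
$$E[W(\xi)\mid\xi']\le\kappa_1\delta_1v_1(\xi')+\kappa_2\delta_2v_2(\xi')+(1+c)\eta R(\mu')+b .$$
Since $\kappa_j\delta_j\le\gamma\phi_j$ and $(1+c)\eta=\gamma c$, the right-hand side is at most $\gamma W(\xi')+b$. $\square$

4.2. *Minorization.* Fix $d>0$. Let $h_j$ be the pointwise minimum of the $\mathrm{Gamma}(\alpha_j,\beta_j)$ and $\mathrm{Gamma}(\alpha_j,\beta_j+d/(2\phi_j))$ densities, and let $\Phi$ be the standard normal distribution function.

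PROPOSITION 4.2. *Either sampler satisfies* (4) *with*
$$\varepsilon=\int_0^\infty2\Phi\Big(-\frac{\ell Kx}{\sqrt{s_0+Kx}}\Big)h_1(x)\,dx\;\int_0^\infty h_2(x)\,dx>0. \tag{11}$$

PROOF. At a fixed point, a gamma density is a log-concave function of its rate, and a normal density is a log-concave function of its mean. When that parameter ranges over an interval, the minimum is therefore attained at an endpoint.

Let $W(\xi')\le d$. Then $0\le v_j(\xi')\le d/\phi_j$, so the density in Step 1 is at least $h_1(\lambda_1)h_2(\lambda_2)$. In the block Gibbs sampler the other steps do not involve $\xi'$, and (11) follows with $\ell=0$.

In the Gibbs sampler Step 2 involves $\bar\theta'$, and
$$K(\bar\theta'-\bar y)^2\le\sum_i(\theta_i'-\bar y_i)^2\le\frac{v_2(\xi')}{m'}\le K\ell^2 .$$
The density in Step 2 is thus at least the minimum of the two normal densities with variance $\tau^2$ and means $(1-u)m_0+u(\bar y\pm\ell)$. This minimum is free of $\xi'$. Its integral is $2\Phi(-u\ell/\tau)$, and $u/\tau=K\lambda_1/\sqrt{s_0+K\lambda_1}$. Multiplying the two lower bounds by the density in Step 3 gives a lower bound on the transition density that is free of $\xi'$ and has total mass $\varepsilon$. $\square$

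REMARK 4.1. The two densities that define $h_j$ cross only at
$$x_j=\frac{2\phi_j\alpha_j}d\log\Big(1+\frac d{2\phi_j\beta_j}\Big),$$
and $h_j$ equals the one with rate $\beta_j$ to the left of $x_j$. Hence $\int h_j$ is a sum of two incomplete gamma functions. The factor involving $\Phi$ decreases in $x$, so the first integral in (11) is at least that factor, evaluated at $x_1$, times $\int_0^{x_1}h_1$.

4.3. *The bound.* The main result now follows.

THEOREM 4.1. *Assume* (1). *For either sampler, choose $\phi_1,\phi_2,\gamma$ satisfying* (6), *define $b$ by* (10), *choose $d>2b/(1-\gamma)$ and $r\in(0,1)$, and define $\varepsilon$ by* (11). *Then, for every starting value $x_0=(\lambda',\xi')$ and every $n\ge1$,*
$$\|P^n(x_0,\cdot)-\pi\|\le B_n(W(\xi')).$$
*If the Gibbs sampler is scanned in the order $\mu,\theta,\lambda$, its distance from $\pi$ after $n+1$ iterations is at most $B_n(v)$, where $v$ is the right-hand side of* (7) *evaluated at the starting value. In particular, all of these chains are geometrically ergodic.*

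PROOF. The first claim is Theorem 3.1 combined with Propositions 4.1 and 4.2. For the second, $n+1$ rotated scans consist of Steps 2 and 3, then $n$ transitions of $P$, then Step 1. The first part produces a random start with $E\,W\le v$, by Lemma 4.1. The last part preserves $\pi$, so it cannot increase the distance. $\square$

**5. The constants of Jones and Hobert.** Theorem 4.1 supplies explicit bounds in every case that JH treat. We now verify that their particular constants follow as well.

5.1. *Block Gibbs.* Here $c=0$, so $W$ is JH's drift function. They require
$$\gamma>\max\{\delta_1,(K+1)\delta_2\}+\frac{\phi_1\delta_2}{\phi_2}\sum_im_i^{-1},$$
which implies (6). Their Proposition 4.1 is (10) with $A$ replaced by $(K\phi_1+M\phi_2)\Delta^2$, where $\Delta$ is the range of $m_0,\bar y_1,\dots,\bar y_K$. This is at least $A$, since $A\le\Psi\Delta^2$ and $\Psi\le K\phi_1+M\phi_2$.

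Their Proposition 4.2 takes $m_i\equiv m$, $\phi_1=\phi$ and $\phi_2=1/m$, and replaces $A$ by
$$\max\{\phi,1\}\sum_i\max\{(\bar y-\bar y_i)^2,(m_0-\bar y_i)^2\}.$$
This too is at least $A$, since the convex function $R$ attains its maximum over $I$ at an endpoint. By Remark 4.1, (11) is exactly the constant $\varepsilon_B$ of their Proposition 4.3.

Their block Gibbs bounds therefore follow. For instance, their display (35) comes from the start $\mu'=\bar y$, $\theta_i'=(\phi\bar y+\bar y_i)/(1+\phi)$, at which $W=\phi(1+\phi)^{-1}\sum_i(\bar y_i-\bar y)^2$.

REMARK 5.1. JH also apply a theorem of Roberts and Tweedie (1999), which calls for a drift condition with an indicator. That form is immediate from (3). With $\widetilde W=1+W$, $L=b+1-\gamma$ and any $\gamma'\in(\gamma,1)$,
$$E[\widetilde W(X_1)\mid X_0=x]\le\gamma\widetilde W(x)+L\le\gamma'\widetilde W(x)+L\,\mathbf 1\{\widetilde W(x)\le L/(\gamma'-\gamma)\}.$$
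Taking $\gamma'=(a+\gamma)/(a+1)$ with $a>0$ gives their Lemma 3.1 with a smaller set. Proposition 4.2 provides the minorization at every level.

5.2. *Gibbs.* For this sampler JH use a different drift function, and the two bounds are not comparable in general. Ours is far smaller in the example of Section 6, but it deteriorates as SSE grows, whereas theirs is free of SSE. The next result shows that their constants also follow from (8), with no condition on the imbalance. It plays no part in Theorem 4.1, and its proof is in the Appendix.

PROPOSITION 5.1. *Scan the Gibbs sampler in the order $\mu,\theta,\lambda$, and let $\eta$ be as in Table 1. Suppose that $a_1>3/2$ and $0<c_3<\min\{b_1,b_2\}$. Put $\delta_7=1/(2a_1-2)$, $s^2=\sum_i(\bar y_i-\bar y)^2$, $v_3=u(\bar\theta-\bar y)^2$ and*
$$V_3=e^{c_3\lambda_1}+e^{c_3\lambda_2}+\frac{\delta_7}{K\delta_1\lambda_1}+v_3 .$$

(a) *The function $V_3$ satisfies* (3) *with $\gamma=\max\{\eta,\delta_7,\delta_1(K+\eta/\delta_7)\}<1$ and*
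$$b=\sum_{j=1}^2\Big(\frac{b_j}{b_j-c_3}\Big)^{\alpha_j}+(\eta+\delta_7)\Big[\frac1{s_0}+(m_0-\bar y)^2+\frac{s^2}K\Big]+\frac{2b_1\delta_7}K .$$

(b) *For $d>1$ put $\Lambda=c_3^{-1}\log d$, $c_4=\delta_7/(K\delta_1d)$ and $D=[(m_0-\bar y)^2+d]^{1/2}$. Let $g$ be the minimum of the two $\mathrm N(\bar y\pm D,(s_0+K\Lambda)^{-1})$ densities. The set of current states with $c_4\le\lambda_1'\le\Lambda$, $\lambda_2'\le\Lambda$ and $|\nu-\bar y|\le D$ contains $\{V_3\le d\}$. On this set the transition density is at least*
$$\Big(\frac{s_0+Kc_4}{s_0+K\Lambda}\Big)^{1/2}g(\mu)\,\Big(\frac{c_4}{2\pi}\Big)^{K/2}e^{-\Lambda[v_1(\xi)+v_2(\xi)]/2}\,f(\lambda\mid\xi),$$
*where $f(\lambda\mid\xi)$ is the posterior density of $\lambda$ given $\xi$.*

Parts (a) and (b) contain Propositions 5.1 and 5.2 of JH. Their $\delta_6$ is our $\eta$, and their $\varepsilon_G$ is the integral of the last display.

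**6. A numerical example.** We take the example that JH use for the Gibbs sampler (their Table 5). It has $K=3$, $m_i=4$, $\mathrm{SSE}=20.285$ and group means $-0.54816$, $0.92516$ and $-0.19924$. The prior has $a_1=5$, $a_2=2$, $b_1=b_2=20$, $m_0=0$ and $s_0=4$. They report that $4.826\times10^{19}$ iterations bring the chain within $0.01$ of $\pi$.

Choose $\phi_1=1$, $\phi_2=1/4$ and $\gamma=1/2$. Then $\eta=39/199$, condition (6) holds, $c=78/121$, and (10) gives $b<29.66$. We may take $d=140$, for which $x_1\approx0.1397$ and
$$\int_0^{x_1}h_1>0.040,\qquad 2\Phi\Big(-\frac{\ell Kx_1}{\sqrt{s_0+Kx_1}}\Big)>0.173,\qquad\int_0^\infty h_2>0.00162 .$$
By Remark 4.1, $\varepsilon>1.12\times10^{-5}$. With $r=0.014$ we have $U^r\rho^{1-r}<0.997$. At JH's starting value the quantity $v$ in Theorem 4.1 is less than $10^7$, so
$$B_n(v)\le\exp(-1.568\times10^{-7}\,n)+2\times10^7\,(0.997)^n .$$
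Hence $3\times10^7$ iterations suffice. These tuning constants were not optimized.

**7. Discussion.** The Gibbs sampler turns out to need only two additions to the block Gibbs argument: inequality (9) and one normal overlap in the minorization. The reason is that the drift is triangular. The term $R(\mu)$ contracts without help from $v_1$ or $v_2$, so it can be given as much weight in $W$ as is needed to absorb its effect on them. This is why the restrictions on $a_1$ and on the imbalance disappear.

We make no claim that the bounds are sharp. They inherit the conservatism of Theorem 3.1, and for the block Gibbs sampler our contribution is the proof rather than the numbers. For the Gibbs sampler, Lemma 4.2 uses $s_0>0$ in an essential way, so a flat prior on $\mu$ would need another argument.

## APPENDIX

**Proof of Proposition 5.1.** (a) We have $\delta_7<1$ because $a_1>3/2$, and $\delta_1(K+\eta/\delta_7)<1$ because $\eta<1$. Given the new $\xi$, the rate of $\lambda_j$ is at least $b_j$, so $E(e^{c_3\lambda_j}\mid\xi)\le[b_j/(b_j-c_3)]^{\alpha_j}$. Also $E(\lambda_1^{-1}\mid\xi)=\delta_1(2b_1+v_1)$ by (2), and $E(u\mid\xi)\le\eta$ by (9). It remains to bound the expectation of $\delta_7v_1/K+\eta(\bar\theta-\bar y)^2$.

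Apply (8) at the current value $\lambda'$, using $\sigma_i^2\le1/\lambda_1'$ and the convexity of the square. The expectation is at most
$$\frac{\delta_7+\eta/K}{\lambda_1'}+\frac1K\sum_i\big[\delta_7w_i^2+\eta(1-w_i)^2\big]\,E(\mu-\bar y_i)^2 .$$
The first term is at most $\gamma\delta_7/(K\delta_1\lambda_1')$, and each bracket is at most $\max\{\delta_7,\eta\}$. Writing $v_3'$ for the current value of $v_3$, convexity also gives
$$(\nu-\bar y)^2\le(m_0-\bar y)^2+v_3'. \tag{12}$$
Hence
$$\frac1K\sum_iE(\mu-\bar y_i)^2\le\frac1{s_0}+(m_0-\bar y)^2+\frac{s^2}K+v_3',$$
and collecting terms proves (a).

(b) This is JH's argument in brief. The inclusion follows from (12) and the nonnegativity of the four terms of $V_3$. The precision of $\mu$ lies between $s_0+Kc_4$ and $s_0+K\Lambda$. Use the lower value in the normalizing constant and the upper value in the exponent, and then move the mean to an endpoint as in Proposition 4.2. This gives the first two factors.

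Next, put $H=\lambda_1'v_1+\lambda_2'v_2$. The density of $\theta$ given $\mu$ is
$$\prod_i(2\pi\sigma_i^2)^{-1/2}\exp\{-(H-\min_\theta H)/2\}.$$
Since $\sigma_i^{-2}\ge c_4$, $\min_\theta H\ge0$ and $H\le\Lambda(v_1+v_2)$, this is at least the product of the next two factors. The final draw contributes $f(\lambda\mid\xi)$. $\square$

## REFERENCES

Abrahamsen, T. and Hobert, J. P. (2017). Convergence analysis of block Gibbs samplers for Bayesian linear mixed models with $p>N$. *Bernoulli* **23** 459–478.

Hobert, J. P. and Geyer, C. J. (1998). Geometric ergodicity of Gibbs and block Gibbs samplers for a hierarchical random effects model. *J. Multivariate Anal.* **67** 414–430.

Johnson, A. A. and Flegal, J. M. (2013). A modified Gibbs sampler on general state spaces. arXiv:1308.5717.

Johnson, A. A. and Jones, G. L. (2010). Gibbs sampling for a Bayesian hierarchical general linear model. *Electron. J. Stat.* **4** 313–333.

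Johnson, A. A. and Jones, G. L. (2015). Geometric ergodicity of random scan Gibbs samplers for hierarchical one-way random effects models. *J. Multivariate Anal.* **140** 325–342.

Jones, G. L. and Hobert, J. P. (2004). Sufficient burn-in for Gibbs samplers for a hierarchical random effects model. *Ann. Statist.* **32** 784–817.

Mak, X. and Hobert, J. P. (2026). Extensions of the solidarity principle of the spectral gap for Gibbs samplers to their blocked and collapsed variants. arXiv:2601.06745.

Roberts, G. O. and Tweedie, R. L. (1999). Bounds on regeneration times and convergence rates for Markov chains. *Stochastic Process. Appl.* **80** 211–229. [Corrigendum (2001) **91** 337–338.]

Román, J. C. and Hobert, J. P. (2012). Convergence analysis of the Gibbs sampler for Bayesian general linear mixed models with improper priors. *Ann. Statist.* **40** 2823–2849.

Román, J. C. and Hobert, J. P. (2015). Geometric ergodicity of Gibbs samplers for Bayesian general linear mixed models with proper priors. *Linear Algebra Appl.* **473** 54–77.

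Rosenthal, J. S. (1995). Minorization conditions and convergence rates for Markov chain Monte Carlo. *J. Amer. Statist. Assoc.* **90** 558–566.

Rosenthal, J. S. (1996). Analysis of the Gibbs sampler for a model related to James–Stein estimators. *Stat. Comput.* **6** 269–275.

Tan, A. and Hobert, J. P. (2009). Block Gibbs sampling for Bayesian random effects models with improper priors: Convergence and regeneration. *J. Comput. Graph. Statist.* **18** 861–878.

Tierney, L. (1994). Markov chains for exploring posterior distributions (with discussion). *Ann. Statist.* **22** 1701–1762.
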